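\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cC}{\mathcal{C}}
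\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oM}{\overline{M}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\Ta}{\langle T\rangle}

\begin{document}
\title{Drinfeld-Stuhler modules and a local obstruction to rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the congruence criteria of Arai, Kondo and Papikian for the absence of rational points on Drinfeld-Stuhler varieties. The proof works over a single completion, and rests on a direct construction of the reduction of a Drinfeld-Stuhler module. The same construction yields a sharper global criterion and, under an additional hypothesis, the class group criterion of these authors.
\end{abstract}

\maketitle

\section{Introduction}

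Over function fields, the role of quaternionic Shimura curves is played by the moduli varieties of $\mathscr{D}$-elliptic sheaves of Laumon, Rapoport and Stuhler \cite{LRS}. Their points have an elementary description by Drinfeld-Stuhler modules \cite{Pap}.

Put $A=\F_q[T]$ and $F=\F_q(T)$. Let $X^D$ be the Drinfeld-Stuhler variety attached to a central division $F$-algebra $D$ of dimension $d^2\geq 4$, split at infinity. Suppose that $D$ has invariant $1/d$ at a prime $\fp$ and is split at a prime $\fy$. Let $K$ be a splitting field of $D$ of degree $d$ in which $\fy$ is totally ramified. Arai, Kondo and Papikian \cite[Thm. 6.10]{AKP} showed that $X^D(K)$ is empty when $\fp$ avoids an explicit set of primes and no field $F(\sqrt[d]{\mu\fy})$, $\mu\in\F_q^\times$, splits $D$. They gave a second version for $d=2$ \cite[Thm. 6.13]{AKP}, and also stated a criterion in terms of class groups \cite[Thm. 6.6]{AKP}.

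We have three aims:
\begin{enumerate}
\item Construct the reduction of a Drinfeld-Stuhler module at any place, together with its Frobenius endomorphism, by linear algebra.
\item Deduce both congruence criteria of \cite{AKP} in full, and in fact with weaker hypotheses on $K$ (Theorem \ref{thmMain}).
\item Use (1) to obtain a sharper congruence criterion (Theorem \ref{thmSharp}) and a class group criterion (Theorem \ref{thmClass}).
\end{enumerate}
The proof of Theorem \ref{thmMain} occupies Sections \ref{sFinite}--\ref{sCong} and is independent of (3).

The method of \cite{AKP} comes from Mazur \cite{Mazur} and Jordan \cite{Jordan}. One controls an isogeny character at every place of $K$ and applies Artin reciprocity. In \cite{AKP} this calls on stable reduction of Drinfeld modules, Gardeyn's good reduction criterion, the Tate conjecture, Lafforgue's determinant, and the structure of endomorphism algebras and the Riemann hypothesis over finite fields. The closest later work is that of Arai, Hattori, Kondo and Papikian \cite{AHKP}, whose exceptional set does not depend on $\deg(\fp)$. It follows the same strategy, and takes good reduction from the properness of moduli spaces \cite{LRS}, \cite{Hausberger}. Our proof of Theorem \ref{thmMain} uses none of these tools. It needs only the moduli interpretation of $X^D(K)$ and standard facts on central simple algebras.

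There are two simplifications. The first concerns reduction. Tate's limit procedure for canonical heights puts a valuation $w$ on the motive of a Drinfeld-Stuhler module, with $w(\tau x)=qw(x)$. In Section \ref{sRed} we show that the associated graded module is the reduction. One count of Hasse invariants, made in Section \ref{sFinite}, proves both that this module does not degenerate and that its Frobenius is a Weil number. The unit ball of $w$ is a form of Drinfeld's maximal lattice \cite{DrinfeldF}; compare \cite[\S6]{LRS} and \cite{Gardeyn}. The count is modelled on the treatment of Drinfeld modules over finite fields in \cite{DrinfeldII}.

The second simplification is that the congruence which \cite{AKP} extracts from reciprocity is automatic. Its exponent contains the factor $1+|\fp|+\cdots+|\fp|^{d-1}$, so it only involves the norm of Frobenius, and that norm is $\fy$ up to a constant. Thus the criteria are obstructions to local points above $\fy$.

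\begin{rem}
We do not prove the class group criterion in the generality in which \cite{AKP} states it. The argument given there depends on \cite[Prop. 4.2]{AKP}, which is false; see Remark \ref{remGap}. Theorem \ref{thmClass} has an extra hypothesis, which holds in the application to the Hasse principle in \cite[Ex. 7.7]{AKP}. We do not know whether this hypothesis can be removed.
\end{rem}

\section{Preliminaries}\label{sPrelim}

We identify a prime $\fp$ of $A$ with its monic generator. We write $\F_\fp=A/\fp$ and $|\fp|=\#\F_\fp$, and $\F_\fp^{(d)}$ is the extension of $\F_\fp$ of degree $d$. Throughout, $D$ is a central division algebra over $F$ of dimension $d^2$, $d\geq2$, split at $\infty=1/T$. Its set of ramified primes is $\Ram(D)$, and $O_D$ is a maximal $A$-order in $D$.

Let $K$ be an extension of $F$. We write $\theta$ for the image of $T$ in $K$, and keep $T$ as a variable. Let $K[\tau]$ be the skew polynomial ring with $\tau c=c^q\tau$. Let $\sigma$ be the endomorphism of $K[T]$ that raises coefficients to the $q$-th power.

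A \textit{Drinfeld-Stuhler module} over $K$ is an embedding $\phi\colon O_D\to M_d(K[\tau])$ such that the constant term of $\phi_a$ is the scalar $a(\theta)$ for $a\in A$, and the kernel of $\phi_b$ on $\mathbb{G}_{a,K}^d$ has order $\#(O_D/O_Db)$ for $b\neq0$. Its \textit{motive} is the left $K[\tau]$-module $M=K[\tau]^d$ of row vectors, on which $O_D$ acts from the right through $\phi$. The variety $X^D$ is the coarse moduli space of these objects. We use its moduli interpretation in the following form.

\begin{thm}[{\cite[\S3 and Cor. 6.17]{Pap}}]\label{thmModuli}
The motive of a Drinfeld-Stuhler module over $K$ is free of rank $d^2$ over $K[T]$. If $K$ splits $D$, then every point of $X^D(K)$ comes from a Drinfeld-Stuhler module over $K$.
\end{thm}

In a $K[T]$-basis of $M$ we have $\tau x=\Phi\,\sigma(x)$ for a matrix $\Phi$. The cokernel of $\Phi$ is $M/K\tau M\cong K^d$, on which $T$ acts as $\theta$. Hence
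\begin{equation}\label{eqDet}
\det\Phi\in K^\times\cdot(T-\theta)^d.
\end{equation}

We also need some facts on a central simple algebra of dimension $a^2$ over a field $L$; see \cite[\S\S29--32]{Reiner}. A finitely generated module over it has $L$-dimension $aj$, where $j$ is a multiple of the index. In particular, $j$ kills the Brauer class. If $L$ is a global field, the algebra is split exactly when all its Hasse invariants vanish, and extension of scalars multiplies these invariants by the local degrees. Finally, let $L/F$ be finite, $\pi\in L^\times$ and $k=\F_{q^n}$. The cyclic algebra
$$
B=\bigoplus_{i=0}^{n-1}(k\otimes_{\F_q}L)\tau^i,\qquad \tau^n=\pi,\qquad \tau c=c^q\tau\quad(c\in k),
$$
is central simple over $L$. At a place $\tv$ of $L$ with residue field of order $q^{\deg(\tv)}$, we have
\begin{equation}\label{eqInv}
\inv_{\tv}(B)=\ord_{\tv}(\pi)\deg(\tv)/n\in\Q/\Z.
\end{equation}

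\section{Modules over finite fields}\label{sFinite}

Let $k=\F_{q^n}$. By a \textit{$\tau$-module} we mean a free $k[T]$-module $H$ of finite rank, with a $\sigma$-linear endomorphism $\tau$ and a $k[T]$-linear right action of the $A$-algebra $O_D$ that commutes with $\tau$. We write $\rank H$ for its rank over $k[T]$, and $\dim H$ for the largest number of $k[\tau]$-independent elements of $H$. The \textit{Frobenius} $\pi=\tau^n$ commutes with all of this structure.

\begin{lem}\label{lemCount}
Let $H\neq0$ be a $\tau$-module killed by $P(\pi)$, where $P\in A[X]$ is monic irreducible and $P\neq X$. Let $L=F(\pi)=F[X]/(P)$, and let $B$ be as above.
\begin{enumerate}
\item $\rank H=jd[L:F]$, where the integer $j$ kills the Brauer class of the $L$-algebra $B\otimes_FD^\opp$.
\item If $\pi$ is algebraic over $\F_q$, then $\rank H\geq d^2$.
\item If $\pi$ is transcendental over $\F_q$ and has $t$ poles in $L$, then $\dim H\geq td$.
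\end{enumerate}
\end{lem}

\begin{proof}
The space $V=H\otimes_AF$ is a module over $B\otimes_FD^\opp$, which has dimension $(nd)^2$ over $L$. So $\dim_LV=ndj$, with $j$ killing the Brauer class. Since $\dim_FV=n\rank H$, this gives (1).

If $\pi$ is algebraic over $\F_q$, then $B\cong M_n(L)$ by \eqref{eqInv}. Hence $V$ is a direct sum of $n$ nonzero $D$-vector spaces, and $\dim_FV\geq nd^2$. This gives (2).

Suppose $\pi$ is transcendental. For a pole $\tv$ of $\pi$, put $n_{\tv}=-\ord_{\tv}(\pi)\deg(\tv)$. These numbers add up to $[L:\F_q(\pi)]$. As $\pi$ is integral over $A$, each pole lies over $\infty$, where $D$ is split. Thus $n$ divides $jn_{\tv}$, by (1) and \eqref{eqInv}. Inverting the nonzero elements of $\F_q[\pi]$ turns $A[\pi]$ into $L$, $H$ into $V$, and $k[\tau]$ into a skew field of dimension $n^2$ over $\F_q(\pi)$. Therefore
\[
\dim H=\frac{ndj\,[L:\F_q(\pi)]}{n^2}=d\sum_{\tv}\frac{jn_{\tv}}{n}\geq td.\qedhere
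\]
\end{proof}

\section{Potentially good reduction}\label{sRed}

In this section $K=k(\!(\varpi)\!)$ is a finite extension of a completion of $F$, with $k=\F_{q^n}$. Let $v$ be the $\varpi$-adic valuation on $K\Ta=k[T](\!(\varpi)\!)$ and on its fraction field. The ring $K\Ta$ is the completion of $K[T]$, and $v(\sigma f)=qv(f)$. Choose a $(q^d-1)$-th root $\varpi'$ of $\varpi$, and use it to define fractional powers of $\varpi$. Put
$$
K'=k(\!(\varpi')\!),\quad R'=k[\![\varpi']\!],\quad K'\Ta=k[T](\!(\varpi')\!),\quad R'\Ta=k[T][\![\varpi']\!].
$$

\begin{thm}\label{thmRed}
Let $M$ be the motive of a Drinfeld-Stuhler module over $K$. Then $M\otimes_{K[T]}K'\Ta$ has a basis whose $R'\Ta$-span $\cM$ is stable under $\tau$ and $O_D$, with the following properties.
\begin{enumerate}
\item The Frobenius $\pi$ of $\oM=\cM/\varpi'\cM$ is a root of a monic irreducible polynomial $P\neq X$ in $A[X]$.
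\item Either $\pi$ is algebraic over $\F_q$, or $L=F(\pi)$ has a single place over $\infty$.
\item Up to a unit of $R'\Ta$, the determinant of $\tau$ on $\cM$ is $(T-\theta)^d$ if $v(\theta)\geq0$, and is $1$ if $v(\theta)<0$.
\end{enumerate}
\end{thm}

\begin{proof}
\textit{Step 1: the valuation.} Fix a $K[T]$-basis of $M$, and let $w_0(x)$ be the least valuation of a coordinate of $x$. Since $\Phi$ is invertible over $K(T)$, the difference $w_0(\tau x)-qw_0(x)$ is bounded for $x\neq0$. Hence
$$
w(x)=\lim_{i\to\infty}q^{-i}w_0(\tau^ix)
$$
exists, and $w-w_0$ is bounded. The function $w$ satisfies the ultrametric inequality, and for $f\in K[T]$ and $b\in O_D$ we have
\begin{equation}\label{eqw}
w(fx)=v(f)+w(x),\qquad w(\tau x)=qw(x),\qquad w(xb)\geq w(x).
\end{equation}
The last relation holds because $b$ commutes with $\tau$ and lowers $w_0$ by at most a constant.

\textit{Step 2: the graded module.} For $\lambda\in\R$, put $\oM_\lambda=\{w\geq\lambda\}/\{w>\lambda\}$. This is a torsion-free $k[T]$-module. It is finitely generated, since $\{w\geq\lambda\}$ lies in a finitely generated module over the noetherian ring $k[\![\varpi]\!][T]$. Identify $\oM_\lambda$ with $\oM_{\lambda+1}$ through multiplication by $\varpi$, and define
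$$
\oM=\bigoplus_{\lambda\in\R/\Z}\oM_\lambda,\qquad S=\{\lambda\in\R/\Z\mid \oM_\lambda\neq0\}.
$$
By \eqref{eqw}, $O_D$ acts on each $\oM_\lambda$, and $\tau$ induces injections $\oM_\lambda\to\oM_{q\lambda}$.

A nonzero $x\in M$ has a leading term $\bar x\in\oM_{w(x)}$. If the leading terms of some elements $x_i$ are independent over $k$ (resp. $k[T]$), they cannot cancel, so
\begin{equation}\label{eqOrth}
w\Big(\sum f_ix_i\Big)=\min_i\big(v(f_i)+w(x_i)\big)\quad\text{for } f_i\in K\ \text{(resp. $K[T]$)}.
\end{equation}
In particular the $x_i$ are independent over $K$ (resp. $K[T]$). Thus $\oM$ has rank at most $d^2$, the set $S$ is finite, and the values of $w$ are discrete.

Lift a homogeneous $k[T]$-basis of $\oM$ to elements $e_i\in M$. By \eqref{eqOrth} and successive approximation, the $e_i$ form a $K\Ta$-basis of the completion $\widehat M=M\otimes_{K[T]}K\Ta$. So $\oM$ is a $\tau$-module of rank exactly $d^2$.

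\textit{Step 3: non-degeneracy.} As $\tau$ is injective on each $\oM_\lambda$, the Frobenius $\pi$ is not nilpotent. Choose a monic irreducible factor $P\neq X$ of its characteristic polynomial over $A$, so that $\ker P(\pi)\neq0$. Let $H$ be any nonzero $\tau$-submodule of $\ker P(\pi)$. We claim that $\rank H=d^2$. If the roots of $P$ are algebraic over $\F_q$, this is Lemma \ref{lemCount}(2).

Otherwise $\dim\oM\geq\dim H\geq d$ by Lemma \ref{lemCount}(3). Since homogeneous elements span $\oM$, there are $x_1,\dots,x_d\in M$ with $k[\tau]$-independent leading terms. Put $N=\sum K[\tau]x_i$ and $\overline N=\sum k[\tau]\bar x_i$. By \eqref{eqOrth}, applied to the elements $\tau^ax_i$, the module $N$ is free of rank $d$. Hence it has finite $K$-codimension in $M=K[\tau]^d$. Again by \eqref{eqOrth}, homogeneous elements that are $k$-independent modulo $\overline N$ lift to elements that are $K$-independent modulo $N$. So $\oM/\overline N$ is finite.

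It follows that $\oM$ is finitely generated over $k[\tau]$ and that $\dim\oM=\dim H=d$. Thus $\oM/H$ is finite, which proves the claim. Moreover, $\pi$ has only one pole in $L=F[X]/(P)$, by Lemma \ref{lemCount}(3). Since $\oM$ is finitely generated over $\F_q[\pi]$, the element $T$ is integral over $\F_q[\pi]$. So every place of $L$ over $\infty$ is a pole of $\pi$, and there is just one such place.

Taking $H=\ker P(\pi)$, we find in either case that $P(\pi)=0$ on $\oM$. This gives (1) and (2) for $\oM$. It also shows that $\tau$ is injective on $\oM$, and that every nonzero $\tau$-submodule of $\oM$ has rank $d^2$.

\textit{Step 4: the model.} The finite set $S$ contains a cycle for multiplication by $q$, of length $c$ say. The corresponding $\oM_\lambda$ add up to a $\tau$-submodule, so the cycle is all of $S$. Each $\oM_\lambda$, $\lambda\in S$, injects into the next, so each has rank $d^2/c$. This rank is divisible by $d$, because $D\otimes_Fk(T)$ acts on $\oM_\lambda\otimes_{k[T]}k(T)$. Hence $c\mid d$, and $(q^d-1)w(e_i)\in\Z$.

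Let $\cM$ be the $R'\Ta$-span of the elements $\varpi^{-w(e_i)}e_i$. By \eqref{eqw} and \eqref{eqOrth}, the matrices of $\tau$ and of $b\in O_D$ in this basis have entries in $R'\Ta$, and they reduce to the matrices of $\tau$ and $b$ in the basis $\bar e_i$. So $\cM/\varpi'\cM=\oM$.

The determinant of $\tau$ on $\cM$ is therefore nonzero modulo $\varpi'$. By \eqref{eqDet}, it is $(T-\theta)^d$ times a unit of $K'\Ta$. Every such unit is a power of $\varpi'$ times a unit of $R'\Ta$, and $T-\theta$ is itself a unit of $K'\Ta$ when $v(\theta)<0$. This proves (3).
\end{proof}

\begin{defn}[{\cite[Def. 6.9]{AKP}}]
For a prime $\fy$, let $\cW(\fy)$ be the set of $\pi\in\overline F$, integral over $A$ and of degree $d$ over $F$, such that
\begin{itemize}
\item $F(\pi)$ has a single place over $\infty$, and $|\pi|_\infty=|\fy|^{1/d}$;
\item exactly one finite prime of $F(\pi)$ divides $\pi$, and it lies over $\fy$.
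\end{itemize}
Here $|\cdot|_\infty$ extends the absolute value $a\mapsto q^{\deg(a)}$ of $F$.
\end{defn}

The minimal polynomial $X^d+a_1X^{d-1}+\cdots+a_d$ of such a $\pi$ satisfies
\begin{equation}\label{eqDeg}
\deg(a_i)\leq i\deg(\fy)/d,
\end{equation}
so $\cW(\fy)$ is finite.

\begin{cor}\label{corFrob}
In Theorem \ref{thmRed}, suppose that $K$ lies over a prime $\fy\notin\Ram(D)$ and that $k=\F_\fy$. Then $\pi\in\cW(\fy)$, $\Nr_{L/F}(\pi)\in\F_q^\times\fy$, and $L$ splits $D$.
\end{cor}

\begin{proof}
We compute up to constants. The determinant of $\tau$ on $\oM$ is $(T-\bar\theta)^d$. So the determinant of $\pi$ is $\prod_{i=0}^{n-1}(T-\bar\theta^{q^i})^d=\fy^d$ over $k[T]$, and $\fy^{nd}$ over $A$. The latter also equals $\Nr_{L/F}(\pi)^{ndj}$, with $j$ as in Lemma \ref{lemCount}. Since $\fy$ is prime, $j=1$ and $\Nr_{L/F}(\pi)\in\F_q^\times\fy$. Lemma \ref{lemCount}(1) now gives $[L:F]=d$, and Theorem \ref{thmRed}(2) gives a single place over $\infty$. The remaining conditions for $\pi\in\cW(\fy)$ follow from the value of the norm.

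As $j=1$, the algebras $B$ and $D\otimes_FL$ have the same Hasse invariants. Those of $D\otimes_FL$ vanish over $\fy$ and $\infty$. Those of $B$ vanish everywhere else, by \eqref{eqInv}. So $L$ splits $D$.
\end{proof}

\section{Congruence conditions}\label{sCong}

We recall the exceptional sets of \cite[\S6.3]{AKP}. For $s\geq1$, put
$$
m=d(q^d-1),\qquad r=\frac{q^{sd}-1}{q^s-1}.
$$
Let $\cP'(\fy,s)$ be the set of primes that divide some nonzero element of the form
$$
\Nr_{F(\pi)/F}(\pi^{drm}-\fy^{rm}),\qquad \pi\in\cW(\fy).
$$
For $d=2$, let $\cP(\fy,s)$ be the set of primes that divide some nonzero element of the form
$$
\Nr_{\F_{q^s}(T)/F}\big(\pi^{2m}+(\pi')^{2m}-(\varepsilon+\varepsilon^{-1})\fy^m\big).
$$
Here $\pi\in\cW(\fy)$, $\pi'$ is its conjugate, and $\varepsilon\in\F_{q^{2s}}$ satisfies $\varepsilon^{1+q^s}=1$.

\begin{thm}\label{thmMain}
Let $K/F$ be a finite extension, and let $\fp$ and $\fy$ be primes of $A$. Assume
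\begin{itemize}
\item $K$ splits $D$,
\item $\fy\notin\Ram(D)$, and $K$ has a place $v$ of residue degree $1$ over $\fy$,
\item $\inv_\fp(D)=1/d$,
\item either $\fp\notin\cP'(\fy,\deg(\fp))$, or $d=2$ and $\fp\notin\cP(\fy,\deg(\fp))$,
\item no field $F(\sqrt[d]{\mu\fy})$ with $\mu\in\F_q^\times$ splits $D$.
\end{itemize}
Then $X^D(K_v)=\emptyset$. In particular, $X^D(K)=\emptyset$.
\end{thm}

When $[K:F]=d$ and $\fy$ is totally ramified in $K$, the two alternatives give Theorems 6.10 and 6.13 of \cite{AKP}.

\begin{proof}
Suppose $X^D(K_v)\neq\emptyset$. By Theorem \ref{thmModuli} and Corollary \ref{corFrob}, there is $\pi\in\cW(\fy)$, of norm $\mu\fy$ with $\mu\in\F_q^\times$, such that $L=F(\pi)$ splits $D$. Let $P$ be its minimal polynomial. It suffices to prove that
\begin{equation}\label{eqGoal}
P\equiv X^d\pmod\fy.
\end{equation}
Indeed, \eqref{eqDeg} then forces $a_1=\cdots=a_{d-1}=0$. So $L=F(\sqrt[d]{\pm\mu\fy})$, contrary to the last assumption.

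Since $L$ splits $D$ and $\inv_\fp(D)=1/d$, there is a single prime $\fP$ of $L$ over $\fp$. Its residue field $\F_\fP$ embeds into $\F_\fp^{(d)}$. Let $\alpha\in\F_\fp^{(d)}$ be the image of $\pi$, and let $O_L$ be the integral closure of $A$ in $L$. The $O_L$-modules $O_L/\fp O_L$ and $\F_\fp^{(d)}$ have the same order, and all their composition factors are $\F_\fP$. Comparing the characteristic polynomials of $\pi$ on them, we get
\begin{equation}\label{eqPmodp}
P\equiv\prod_{i=0}^{d-1}\big(X-\alpha^{|\fp|^i}\big)\pmod\fp.
\end{equation}
Take $s=\deg(\fp)$, so that the $r$-th power map is the norm from $\F_\fp^{(d)}$ to $\F_\fp$. Then $\alpha^r=\mu\fy$ and $\fy^r=\fy^d$ in $\F_\fp$. Hence the element $\varepsilon=\alpha^{dm}/\fy^m$ of $\F_\fp^{(d)}$ satisfies
$$
\varepsilon^r=(\mu\fy)^{dm}/\fy^{dm}=1.
$$

Assume $\fp\notin\cP'(\fy,s)$. The equality $\varepsilon^r=1$ says that $\fP$ divides $\pi^{drm}-\fy^{rm}$. So $\fp$ divides the norm of this element, which must therefore be zero. Thus $P$ divides $X^{drm}-\fy^{rm}$, and \eqref{eqGoal} follows.

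Assume $d=2$ and $\fp\notin\cP(\fy,s)$. Identify $\F_\fp^{(2)}$ with $\F_{q^{2s}}$, and put $c=\pi^{2m}+(\pi')^{2m}\in A$. By \eqref{eqPmodp}, the polynomial $c-(\varepsilon+\varepsilon^{-1})\fy^m\in\F_{q^s}[T]$ vanishes at the image of $T$ in $\F_\fp$. So $\fp$ divides its norm, and the polynomial must be zero. Hence $\fy\mid c$. Since $\pi\pi'=\mu\fy$, we have $c\equiv(\pi+\pi')^{2m}\pmod\fy$. Thus $\fy$ divides $\pi+\pi'$, which is \eqref{eqGoal}.
\end{proof}

\begin{rem}
Since the obstruction is local, these two criteria cannot produce a violation of the Hasse principle. This affects Examples 7.8 and 7.10 of \cite{AKP}, which rest on computed lists of primes outside $\cP(T,s)$. For instance, take $q=3$ and $\pi^2-\pi-T=0$. Then $\pi\in\cW(T)$, and $\fp=T^2+T+2$ is inert in $F(\pi)=F(\sqrt{1+T})$. As $c\equiv1\pmod T$, the proof above shows that $\fp\in\cP(T,2)$, contrary to \cite[Ex. 6.15]{AKP}. This remark does not concern the criterion of \cite{AHKP}, which uses a different exceptional set.
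\end{rem}

\section{Canonical isogeny characters}\label{sChar}

We now show that Theorem \ref{thmRed} also handles criteria of a global nature. In this section $\inv_\fp(D)=1/d$, $s=\deg(\fp)$, and $K$ is an extension of $F$ of degree $d$ that splits $D$. Then $K$ has a single place over $\fp$. Its ramification index $e$ and residue degree $f$ satisfy $ef=d$.

\subsection{Local properties}
Let $J$ be the maximal two-sided ideal of $O_D$ over $\fp$. Then $\F=O_D/J$ is a field of order $q^{ds}$, we have $J^d=\fp O_D$, and locally at $\fp$ the ideal $J$ is generated on either side by one element $\Pi$; see \cite[\S\S13--14]{Reiner}. If $Q$ is a right $O_D$-module without $\fp$-torsion, the powers of $\Pi$ give isomorphisms
\begin{equation}\label{eqFil}
Q/QJ\cong QJ^i/QJ^{i+1},\qquad 0\leq i<d.
\end{equation}

Let $M$ be the motive of a Drinfeld-Stuhler module over $K$. By \eqref{eqDet} and \eqref{eqFil}, $M/MJ$ has dimension $ds$ over $K$, and $\tau$ has nonzero determinant on it. So
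$$
\cC=\Hom_{K[\tau]}(M/MJ,K^\sep)
$$
has order $q^{ds}$ and is a line over $\F$. This is the canonical subgroup of \cite{AKP}. The group $\Gal(K^\sep/K)$ acts on it through the \textit{canonical isogeny character} $\varrho$, with values in $\F^\times$. Put $\chi=\varrho^{q^d-1}$.

For a place $v$ of $K$, we apply Section \ref{sRed} to $K_v$ and keep its notation. Let $\omega_v$ be the local Artin map, sending uniformizers to arithmetic Frobenius elements $\Fr_v$. The computation in part (2) below follows Raynaud \cite{Raynaud}.

\begin{prop}\label{propLocal}
\begin{enumerate}
\item If $v\nmid\fp$, then $\chi$ is unramified at $v$, and $\chi(\Fr_v)=\alpha^{q^d-1}$ for a root $\alpha\in\F$ of $P$. If $v\mid\infty$, then $\chi(\Fr_v)=1$.
\item If $v\mid\fp$, embed $k$ into $\F$ over $\F_\fp$. There are $b_0,\dots,b_{f-1}\geq0$ in $(q^d-1)^{-1}\Z$, with sum $1$, such that every unit $u$ of $K_v$ satisfies
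$$
\chi(\omega_v(u))=\bar u^{-b},\qquad b=(q^d-1)\sum_{l=0}^{f-1}b_l|\fp|^l.
$$
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eqFil}, $\cN=\cM/\cM J$ embeds into $\cM/\fp\cM$. So it is an $R'$-lattice in $(M/MJ)\otimes_KK'$. The determinant of $\tau$ on the $R'$-module $\cM/\fp\cM$ is the norm, from $R'[T]/(\fp)$, of the determinant in Theorem \ref{thmRed}(3). By \eqref{eqFil}, the determinant of $\tau$ on $\cN$ is therefore a unit if $v\nmid\fp$, and has valuation $v(\fp(\theta))=e$ if $v\mid\fp$.

(1) Here the equations $z(\tau x)=z(x)^q$ on linear forms $z$ on $\cN$ define a finite \'etale $R'$-scheme. So $\varrho$ is unramified over $K'$, and $\cC\cong\Hom_{k[\tau]}(\oM/\oM J,\bar k)$. The Frobenius of $K'$ acts by $z\mapsto z\circ\pi$, hence by a root $\alpha$ of $P$. Since $K'/K_v$ is totally ramified of degree $q^d-1$, the first claim follows.

If $v\mid\infty$, then $\pi$ is a unit at all finite places of $L$, by Theorem \ref{thmRed}(3). By Theorem \ref{thmRed}(2), it is then algebraic over $\F_q$. Its degree $[L:F]$ divides $d$ by Lemma \ref{lemCount}(1). So $\pi^{q^d-1}=1$, and $\alpha^{q^d-1}=1$.

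(2) Write $\cN\otimes_k\F=\bigoplus_{i\in\Z/ds\Z}\cN_i$, where $a\in O_D/J$ acts on $\cN_i$ as the scalar $a^{q^i}$. The map $\tau$ sends $\cN_{i-1}$ into $\cN_i$ and has nonzero determinant, so each $\cN_i$ has rank one. Choose generators $x_i$ and write
$$
\tau x_{i-1}=\delta_ix_i.
$$
If $\delta_i$ is not a unit, then $\bar\theta^{q^i}$ is an eigenvalue of $T$ on $\oM/\tau\oM$. By Theorem \ref{thmRed}(3), this forces $s\mid i$.

Put $b_l=v(\delta_{-ls})$, so that $b_0+\cdots+b_{d-1}=e$. The Frobenius of $\F/k$ commutes with $\tau$ and carries $\cN_i$ to $\cN_{i+fs}$. Hence $b_{l+f}=b_l$, and $b_0+\cdots+b_{f-1}=1$.

Take $0\neq z\in\cC$ and put $z_i=z(x_i)$. The relations $z_{i-1}^q=\delta_iz_i$ show that $z_0\neq0$ and
$$
z_0^{q^{ds}-1}=\prod_{i=0}^{ds-1}\delta_{-i}^{q^i},\qquad\text{so}\qquad v\big(z_0^{q^d-1}\big)=\frac{b}{|\fp|^f-1}.
$$
An element $g$ of the inertia group of $K'$ multiplies $z_0$ by $\varrho(g)$. If $g$ is in the inertia group of $K_v$, then $g^{q^d-1}$ is in that of $K'$. Hence $\chi(g)$ is the residue of $g(y)/y$, where $y=z_0^{q^d-1}$. For any $y$, this residue is a character of inertia that depends only on $v(y)$. When $v(y)=1/(\#k-1)$, its value at $\omega_v(u)$ is $\bar u^{-1}$; see \cite[\S1, in particular Prop. 3]{Serre}. This proves (2).
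\end{proof}

\subsection{A sharper congruence condition}
The argument of Mazur and Jordan now gives a criterion of the type proved in \cite[Thm. 1.1]{AHKP}, with an exponent as small as $q^d-1$.

\begin{thm}\label{thmSharp}
Let $h$ be a positive multiple of $q^d-1$. Assume
\begin{itemize}
\item $\fy\notin\Ram(D)$ is totally ramified in $K$,
\item $\fp$ divides no nonzero $\Nr_{F(\pi)/F}(\pi^{dh}-\fy^h)$ with $\pi\in\cW(\fy)$,
\item no field $F(\sqrt[d]{\mu\fy})$ with $\mu\in\F_q^\times$ splits $D$.
\end{itemize}
Then $X^D(K)=\emptyset$.
\end{thm}

\begin{proof}
A point of $X^D(K)$ gives a character $\chi$ as above. Let $\pi\in\cW(\fy)$ be the Frobenius at the place over $\fy$. By reciprocity, $\prod_v\chi(\omega_v(\fy))=1$. We evaluate the factors by Proposition \ref{propLocal}. The place over $\fy$ contributes $\alpha^{d(q^d-1)}$, where $P(\alpha)=0$. The place over $\fp$ contributes $\fy^{-(q^d-1)}$, because $b\equiv q^d-1\pmod{|\fp|-1}$. All other factors are $1$.

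So $\alpha^{dh}=\fy^h$ in $\F$, and $\fp$ divides the norm of $\pi^{dh}-\fy^h$. Hence $\pi^{dh}=\fy^h$. This implies \eqref{eqGoal}, which is impossible as before.
\end{proof}

\subsection{Class group conditions}
Let $\Cl_K$ be the divisor class group of $K$. Let $\Cl_K^{\fp\infty}$ be the ray class group whose modulus is the product of the places over $\fp$ and $\infty$. Write $Z(a)$ for a cyclic group of order $a$.

\begin{thm}\label{thmClass}
Assume that $\fp$ is inert in $K$, and that one of the following holds:
\begin{itemize}
\item[(a)] there is a prime $\fq\neq\fp$ such that $D\otimes_FF_\fq$ is a division algebra and $d\mid\deg(\fq)$;
\item[(b)] $d=2$ and $\deg(\fp)$ is odd.
\end{itemize}
If $X^D(K)\neq\emptyset$, then $\Cl_K^{\fp\infty}$ surjects onto $Z\big(\frac{|\fp|^d-1}{q^d-1}\big)\times\Cl_K$.
\end{thm}

\begin{proof}
The claim is trivial for $s=1$, so let $s>1$. Let $v$ be the place over $\fp$; now $k=\F$. The character $\chi$ is tame, and unramified outside $v$. It therefore defines a map from $\Cl_K^{\fp\infty}$ to $(\F^\times)^{q^d-1}=Z\big(\frac{|\fp|^d-1}{q^d-1}\big)$.

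It suffices to show that all $v(\delta_i)$ are integers. Indeed, one $b_l$ is then $1$ and the others vanish, so $\chi\circ\omega_v$ maps the units of $K_v$ onto $(\F^\times)^{q^d-1}$. These units have trivial image in $\Cl_K$. So $\chi$ and the projection to $\Cl_K$ together give the required surjection.

Grade $\cM$ by $\Q/\Z$, giving degree $\lambda$ to $\cM\cap\varpi^{-\lambda}\widehat M$. This grading is preserved by $O_D$ and $k$, and reduces to the grading of $\oM$. So we may take $x_i$ homogeneous, of some degree $\lambda_i\in S$. As $\tau$ multiplies degrees by $q$,
\begin{equation}\label{eqDelta}
v(\delta_i)\equiv\lambda_i-q\lambda_{i-1}\pmod\Z.
\end{equation}
If $\#S=1$, all the $v(\delta_i)$ are congruent to $v(\delta_1)=0$, and we are done.

For $\lambda\in S$, the $k[T]$-module $\oM_\lambda$ is free and nonzero. By \eqref{eqFil}, every root of $\fp$ is then an eigenvalue of $T$ on $\oM_\lambda/\oM_\lambda J$. In other words,
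\begin{equation}\label{eqAll}
\{\lambda_i,\lambda_{i+s},\dots,\lambda_{i+(d-1)s}\}=S\quad\text{for every }i.
\end{equation}

In case (a), let $J'$ be the maximal two-sided ideal over $\fq$. The map $\tau$ is bijective on $(\oM/\oM J')\otimes_k\bar k$. So this space is a sum of $d\deg(\fq)$ eigenlines for $O_D/J'$, which $\tau$ permutes cyclically, and their degrees have the form $q^i\lambda$. The proof of \eqref{eqAll} applies to these lines, with $\deg(\fq)$ in place of $s$. Since $q^d\lambda=\lambda$ and $d\mid\deg(\fq)$, it gives $\#S=1$.

In case (b) we may assume $\#S=2$. Then $\lambda_{i+s}=q\lambda_i$ by \eqref{eqAll}. Let $s\mid i$. The elements $\delta_{i+1},\dots,\delta_{i+s-1}$ are units, so $\lambda_{i+s-1}=q^{s-1}\lambda_i=\lambda_i$, as $s$ is odd. By \eqref{eqDelta}, $v(\delta_{i+s})$ is an integer.
\end{proof}

\begin{rem}\label{remGap}
In \cite[Thm. 6.6]{AKP} the same conclusion is stated without (a) or (b). It is deduced from \cite[Prop. 4.2]{AKP}, which concerns a module with good reduction over a local field containing $\F_\fp^{(d)}$ in which $\fp=\varpi^a$. That proposition asserts that $\cC$ generates an extension of degree $(|\fp|^d-1)/\gcd(|\fp|^d-1,a)$.

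Here is a counterexample. Let $q$ be odd and $\fp=T$, and let $\fq$ be a prime of degree $2$ whose constant term is not a square. The relations $\Pi^2=T$, $\eta^2=\fq$, $\eta\Pi=-\Pi\eta$ define a maximal order in the quaternion algebra ramified at $T$ and $\fq$. Let $\Psi$ be the Carlitz module of $\F_q[\Pi]$, so $\Psi_\Pi=\sqrt\theta+\tau$. As in \cite[\S2.3]{Pap},
$$
\phi_\Pi=\begin{pmatrix}\Psi_\Pi&0\\0&-\Psi_\Pi\end{pmatrix},\qquad
\phi_\eta=\begin{pmatrix}0&1\\ \Psi_\fq&0\end{pmatrix}
$$
define a Drinfeld-Stuhler module. It has good reduction over $\F_{q^2}(\!(\sqrt\theta)\!)$. Its canonical subgroup $\ker\phi_\Pi$ generates an extension of degree $q-1$, whereas the formula gives $(q^2-1)/2$.

This example does not disprove \cite[Thm. 6.6]{AKP} itself. For $d=2$, the only case not covered by Theorem \ref{thmClass} is the one where $\deg(\fp)$ is even and every other ramified prime has odd degree.
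\end{rem}

\end{document}
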